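\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}

\title[Product measures and time-periodic behaviour]{A short proof that a
stationary product measure excludes time-translation symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"oppl showed that a short-range interacting particle system on $\Z$ or
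$\Z^2$ with strictly positive rates and a stationary product measure has no
other stationary or time-periodic measure. We give a short proof based on two
estimates for finite Markov chains: relative entropy decays exponentially, and
the influence of a site spreads subexponentially. The proof allows
non-reversible, spatially inhomogeneous rates of unbounded range. It works in
every dimension and gives exponential convergence from every initial condition.
\end{abstract}

\maketitle

\section{Introduction}

We study Markov processes on $\Omega=\{1,\dots,q\}^{\Z^d}$ with generator
\begin{equation}\label{eq:generator}
  \LL f(\eta)=\sum_{x\in\Z^d}\sum_{j=1}^q c_x(\eta,j)
  \bigl[f(\eta^{x,j})-f(\eta)\bigr],
\end{equation}
where $\eta^{x,j}$ is obtained from $\eta$ by setting the spin at $x$ to $j$.
Such a system \emph{breaks time-translation symmetry} if, for some initial
distribution, its law is a non-constant periodic function of time.

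This is impossible for finite-range systems in one dimension \cite{Mou95,RV96}
and for reversible short-range systems in one and two dimensions \cite{JK25a},
whereas long-range examples are known \cite{JK14,JK25b}. K\"oppl
\cite[Theorem~2.1]{Kop26} excluded it for non-reversible short-range systems in
$d=1,2$ that have strictly positive rates and a stationary product measure
$\mu$, extending a uniqueness theorem of Ram\'irez \cite{Ram02}. Marcovici and
Taati \cite{MT26} then proved exponential ergodicity in every dimension for
rates of finite range. They point out that their result extends to
inhomogeneous rates of bounded range, and they expect that the restriction on
the range can be relaxed.

Both \cite{Kop26} and \cite{MT26} follow the relative entropy in a finite
window, and so have to control what flows in through its boundary. In
\cite{Kop26} this takes a formula for the entropy loss, a Girsanov lower bound
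on cylinder probabilities, comparison and monotonicity lemmas for the bulk and
boundary terms, and a summation over boxes in the manner of \cite{HS77}. In
\cite{MT26} it takes a bound on the inflow, a bootstrap argument and a
concentration inequality for the propagation of influence.

The proof given here has no boundary term. We keep the initial configuration
in a ball of radius $r$ and resample it from $\mu$ everywhere else. The
\emph{whole} system then has relative entropy $O(r^d)$, which decays
exponentially in time. It remains to check that the centre of the ball does not
notice the resampling when $r=e^{\varepsilon t}$. This follows from a
time-doubling inequality, whose source is simply that a probability is at most
one. We obtain the theorem of \cite{Kop26}, including unbounded range, and also
the extension expected in \cite{MT26} for particle systems.

The ingredients have precedents. Combining an entropy inequality with a bound
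on the speed of propagation is the classical route from logarithmic Sobolev
inequalities to uniform ergodicity \cite{HS87,SZ92}. Ram\'irez \cite{Ram09}
carried it out for non-reversible finite-range diffusions, with the same
finite-volume approximation that we use. The idea of splitting off a noise that
preserves $\mu$ and contracts entropy is that of \cite{MT26}. The doubling
inequality is modelled on the recursions behind stretched exponential growth in
long-range percolation and dispersal models \cite{Bis04,HF14,CD16}. Our
contribution is to apply such a recursion to disagreement probabilities, which
makes the classical route available for slowly decaying interactions.

\subsection*{Organisation of the manuscript}
Section~\ref{sec:setting} contains the assumptions and the results.
Section~\ref{sec:outlook} discusses the short-range assumption and is not used
in the proof. The steps of the proof are stated in Section~\ref{sec:strategy}
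and carried out in Section~\ref{sec:proof}.

\section{Setting and main results}\label{sec:setting}

Let $q\ge2$, give $\Omega$ the product topology, and let $\abs{\cdot}$ be the
maximum norm on $\Z^d$. For a finite set $V\Subset\Z^d$ put
$\Omega_V=\{1,\dots,q\}^V$. We write $\eta_V$ for the restriction of a
configuration to $V$ and $\mu_V$ for the corresponding marginal of a measure.
The oscillation of a function $f$ at the site $y$ is
$\delta_y(f)=\sup_{\eta,j}\abs{f(\eta^{y,j})-f(\eta)}$.

\subsection{Interacting particle systems}
The values $c_x(\eta,\eta_x)$ do not enter \eqref{eq:generator}, and we set
them to zero. Put $J(0)=0$ and
\[
  J(z)=\sup_{x\in\Z^d}\sum_j\delta_{x+z}\bigl(c_x(\cdot,j)\bigr),\qquad z\ne0.
\]
We work under the following conditions.
\begin{enumerate}[\bfseries (R1)]
\item $\mathbf b:=\sup_x\sum_j\norm{c_x(\cdot,j)}_\infty<\infty$.
\item Each function $c_x(\cdot,j)$ is continuous.
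\item There is $\mathbf c>0$ such that $c_x(\eta,j)\ge\mathbf c$ for all $x$,
  $\eta$ and $j\ne\eta_x$.
\item $\sum_z\abs z J(z)<\infty$.
\end{enumerate}
These are the assumptions of \cite{Kop26}, with one clarification. There,
(R4) is printed for the total rate $\sum_jc_x(\cdot,j)$, but the proof uses it
for the individual rates, as above; see the end of the proof of
\cite[Lemma~5.2]{Kop26}. For $q=2$ the two forms are equivalent. In general the
form above is the one needed: with a condition on the total rate alone the
theorem is false, by Proposition~\ref{prop:example}.

By \cite[Theorem~I.3.9]{Lig05}, under (R1), (R2) and (R4) the closure of $\LL$
generates a Markov semigroup $(P_t)_{t\ge0}$ on $C(\Omega)$, with core
$D(\Omega)=\{f\in C(\Omega):\sum_x\delta_x(f)<\infty\}$.

\subsection{Relative entropy}
For probability measures $\rho$ and $\pi>0$ on a finite set, let
\[
  h(\rho|\pi)=\sum_\eta\rho(\eta)\log\frac{\rho(\eta)}{\pi(\eta)}.
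\]
This is a continuous convex function of $\rho$. We use three other textbook
facts \cite{CT06}. The \emph{chain rule} says that the relative entropy of a
joint law is that of the first marginal plus the mean relative entropy of the
conditional laws. The \emph{data processing inequality} gives
$h(\rho Q|\pi)\le h(\rho|\pi)$ for every stochastic matrix $Q$ with
$\pi Q=\pi$. \emph{Pinsker's inequality} gives
$\abs{\rho(f)-\pi(f)}\le\sqrt{h(\rho|\pi)/2}$ for $0\le f\le1$.

\subsection{Stationary measures, periodic orbits, and the attractor}
Let $\mathscr S$ be the set of stationary probability measures, and let
$\mathscr O$ be the set of probability measures $\nu$ with $\nu P_T=\nu$ for
some $T>0$. The attractor $\mathscr A$ consists of all weak limits of sequences
$\nu P_{t_n}$ with $t_n\uparrow\infty$ and $\nu$ an arbitrary probability
measure. Taking $t_n=nT$ shows that
$\mathscr S\subset\mathscr O\subset\mathscr A$.

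\subsection{Main results}
Neither the rates nor the product measure below need be translation-invariant.

\begin{theorem}\label{thm:main}
Let $d\ge1$, assume \textup{(R1)--(R4)}, and let $\mu=\bigotimes_x\mu_x$ be a
stationary product measure. There is $C<\infty$ such that, for every
$\Delta\Subset\Z^d$ and every $f\colon\Omega\to[0,1]$ depending only on the
spins in $\Delta$,
\[
  \norm{P_tf-\mu(f)}_\infty\le C\abs\Delta\,e^{-\mathbf ct/(d+3)},\qquad t\ge0.
\]
\end{theorem}

Hence $\nu P_t\to\mu$ weakly for every $\nu$, that is, $\mathscr A=\{\mu\}$.
This gives the following statement, whose cases $d=1,2$ are
\cite[Theorem~2.1]{Kop26}.

\begin{corollary}\label{cor:main}
Under the assumptions of Theorem~\ref{thm:main},
$\mathscr O=\mathscr S=\{\mu\}$. In particular, time-translation symmetry is
not broken.
\end{corollary}

\section{Outlook}\label{sec:outlook}

\subsection{Towards summable interactions}
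Condition (R4) can be weakened to $\sum_z\abs z^\gamma J(z)<\infty$ for some
$\gamma\in(0,1]$. Indeed, the weight $w(x,y)=1+\abs{x-y}^\gamma$ satisfies the
triangle inequality, and $\{y:w(x,y)\le r\}$ has at most $(2r)^{d/\gamma}$
elements. With this weight the proof below applies unchanged, with $d/\gamma$
in place of $d$ in all exponents. This covers $J(z)=O(\abs z^{-\alpha})$ for
every $\alpha>d$. We do not know whether $\sum_zJ(z)<\infty$ is enough.

\subsection{Why the total rate is not enough}
A third spin value can be used to hide a long-range interaction from the total
rate.

\begin{proposition}\label{prop:example}
For $q=3$ and every $d$ there is a particle system satisfying
\textup{(R1)--(R3)} whose total rate $\sum_jc_x(\eta,j)$ depends only on
$\eta_x$, and which has a stationary product measure as well as a second
stationary measure.
\end{proposition}

\begin{proof}
Identify $\Z^d$, by any bijection, with a tree in which each vertex $x$ has a
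parent $x'$ and a set $N(x)$ of $k=1000$ children. Call the spin values
$+,-_1,-_2$, and let $\sigma_x=\pm1$ be the sign of $\eta_x$. Put
$m_x=k^{-1}\sum_{y\in N(x)}\sigma_y$ and
\[
  g_x=\frac{40}{k^2}\Bigl(\sum_{y\in N(x)}\ \sum_{z\in N(x)\setminus\{y\}}
  \sigma_y\sigma_z-\sum_{z\in N(x')\setminus\{x\}}\sigma_{x'}\sigma_z\Bigr).
\]
Then $g_x$ does not depend on $\eta_x$, and $40m_x^2-0.08\le g_x\le40$. Let the
spin at $x$ jump from $+$ to each $-_i$ at rate $1/2$, from $-_i$ to $+$ at
rate $1+g_x$, and from $-_i$ to the other negative value at rate $41-g_x$. The
total rate is $1$ or $42$ according to the sign of $\eta_x$, and (R1)--(R3)
hold. Each rate depends on at most $2k+1$ spins, so
\cite[Theorem~I.3.9]{Lig05} still defines the process.

Let $\mu$ be the product measure with marginals $(\frac12,\frac14,\frac14)$.
Without the term $g_x$ in the rate from $-_i$ to $+$, detailed balance would
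hold. Therefore $\mu(\LL f)=\sum_x\mu(\sigma_xg_xf)$ for local $f$. Expand this
into monomials, of which only finitely many contribute. For distinct
$y,z\in N(x)$, the monomial $\sigma_x\sigma_y\sigma_z$ occurs twice with a plus
sign in $\sigma_xg_x$, and once with a minus sign in each of $\sigma_yg_y$ and
$\sigma_zg_z$. So $\mu(\LL f)=0$, and $\mu$ is stationary.

Now start from the all-plus configuration. By the basic coupling
\cite[Theorem~III.1.5]{Lig05}, the sign process dominates the attractive spin
system that flips from $+$ to $-$ at rate $1$ and from $-$ to $+$ at rate
$10\cdot\one\{m_x\ge\frac12\}\le1+g_x$. In the latter system a spin is driven
only by its own clocks and those of its descendants, so the children of a
vertex are i.i.d. The probability $v(t)$ that a given spin is negative
satisfies $v(0)=0$ and
\[
  v'\le1-10\bigl(v-\PP(m_x<\tfrac12)\bigr).
\]
If $v=\frac18$, Chebyshev's inequality gives $\PP(m_x<\frac12)\le16/k$, and
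hence $v'<0$. Thus $v\le\frac18$ at all times. Any limit point $\nu$ of the
time-averaged laws of the original process is stationary and has
$\nu(\sigma_x=-1)\le\frac18$, so $\nu\ne\mu$.
\end{proof}

\section{Proof strategy}\label{sec:strategy}

From now on the assumptions of Theorem~\ref{thm:main} are in force. We pass to
a finite volume $V$ and state two estimates that are uniform in $V$.

\subsection{Finite-volume dynamics}
For $V\Subset\Z^d$ let $\LL^V$ be the generator with rates
\[
  c^V_x(\eta,j)=\int c_x(\eta_V\omega_{V^c},j)\,\mu(d\omega)\quad(x\in V),
  \qquad c_x^V=0\quad(x\notin V),
\]
and let $P^V_t=e^{t\LL^V}$. The spins in $V$ then form a finite Markov chain,
and we use the same symbols for its generator and semigroup on $\Omega_V$.
Being averages of the original rates, the rates at sites of $V$ obey the same
bounds $\mathbf b$, $\mathbf c$ and $J$.

\begin{lemma}\label{lem:finite}
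The measure $\mu_V$ is stationary for $\LL^V$, and
$\mu_x(j)\ge p:=\mathbf c/(\mathbf b+\mathbf c)$ for all $x$ and $j$. For
$f\in C(\Omega)$ and $t\ge0$, we have $P^V_tf\to P_tf$ uniformly as
$V\uparrow\Z^d$.
\end{lemma}

\subsection{Exponential decay of the relative entropy}
The first estimate uses the positivity of the rates but not their range.

\begin{proposition}[Entropy decay]\label{prop:entropy}
For every probability measure $\rho$ on $\Omega_V$ and $t\ge0$,
\[
  h(\rho P^V_t|\mu_V)\le e^{-\mathbf ct}\,h(\rho|\mu_V).
\]
\end{proposition}

\subsection{Subexponential spread of influence}
The second estimate uses the range of the rates but not their positivity. We
couple the chains $X^\eta$ started from all $\eta\in\Omega_V$ in the usual way.
Each pair $(x,j)$ with $x\in V$ carries an independent Poisson process of unit
intensity on $(0,\infty)\times[0,\mathbf b]$. At a point $(s,u)$ of this
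process, the spin of $X^\eta$ at $x$ is set to $j$ if $u<c^V_x(X^\eta_{s-},j)$.
For $x,y\in V$ let $w(x,y)=1+\abs{x-y}$ and
\[
  K_t(x,y)=\max_{\eta=\zeta\text{ off }y}
  \PP\bigl(X^\eta_t(x)\ne X^\zeta_t(x)\bigr),
  \qquad M(t)=\max_{x\in V}\sum_{y\in V}w(x,y)K_t(x,y).
\]
Changing the initial configuration one site at a time shows that, for all
$\eta,\zeta\in\Omega_V$,
\begin{equation}\label{eq:path}
  \PP\bigl(X^\eta_t(x)\ne X^\zeta_t(x)\bigr)
  \le\sum_{y:\,\eta_y\ne\zeta_y}K_t(x,y).
\end{equation}
Also, for $r>0$ the ball $B_r(x)=\{y\in V:w(x,y)\le r\}$ satisfies
\begin{equation}\label{eq:ball}
  \abs{B_r(x)}\le(2r)^d
  \qquad\text{and}\qquad
  \sum_{y\notin B_r(x)}K_t(x,y)\le\frac{M(t)}r.
\end{equation}

\begin{proposition}[Spread of influence]\label{prop:influence}
There are $A<\infty$ and $\beta\in(0,1)$, depending only on $d$ and $J$, such
that $M(t)\le\exp(At^\beta)$ for all $t\ge1$.
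\end{proposition}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The finite-volume approximation}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
If $f$ depends only on $\eta_V$, then $\LL^Vf$ is the conditional
$\mu$-expectation of $\LL f$ given $\eta_V$. Hence
$\mu_V(\LL^Vf)=\mu(\LL f)=0$. For $f=\one\{\eta_x=j\}$ the identity
$\mu(\LL f)=0$ gives $\mathbf c(1-\mu_x(j))\le\mathbf b\mu_x(j)$, that is,
$\mu_x(j)\ge p$. Finally, for $f\in D(\Omega)$,
\[
  \norm{\LL^Vf-\LL f}_\infty
  \le\sum_x\delta_x(f)\sum_j\norm{c^V_x(\cdot,j)-c_x(\cdot,j)}_\infty
  \longrightarrow0,
\]
since each inner sum is at most $2\mathbf b$ and tends to zero by uniform
continuity. By the Trotter--Kurtz theorem \cite[Theorem~I.2.12]{Lig05},
convergence of Markov generators on a core of the limit implies strong
convergence of their semigroups.
\end{proof}

\subsection{Splitting off the noise}

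\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Write $h=h(\cdot|\mu_V)$ and $n=\abs V$, and let $E_x$ be the stochastic matrix
that resamples the spin at $x$ from $\mu_x$. We use Han's inequality
\cite[Chapter~4]{BLM13},
\begin{equation}\label{eq:han}
  \sum_{x\in V}h(\rho E_x)\le(n-1)h(\rho),
\end{equation}
and recall its proof. Order $V$. By the chain rule and convexity,
\[
  h(\rho)-h(\rho E_x)
  =\int h\bigl(\rho(\eta_x\in\cdot\mid\eta_y,\,y\ne x)\,\big|\,\mu_x\bigr)d\rho
  \ge\int h\bigl(\rho(\eta_x\in\cdot\mid\eta_y,\,y<x)\,\big|\,\mu_x\bigr)d\rho,
\]
and the right-hand sides sum to $h(\rho)$, again by the chain rule.

The operator $\LL'=\LL^V-\mathbf c\sum_x(E_x-I)$ is a Markov generator, since
its jump rates $c^V_x(\eta,j)-\mathbf c\mu_x(j)$, $j\ne\eta_x$, are
non-negative. It satisfies $\mu_V\LL'=0$. For small $\varepsilon>0$ the matrix
$Q=I+\varepsilon(1-\varepsilon\mathbf cn)^{-1}\LL'$ is therefore stochastic and
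preserves $\mu_V$, and
\[
  I+\varepsilon\LL^V
  =\varepsilon\mathbf c\sum_{x\in V}E_x+(1-\varepsilon\mathbf cn)Q
\]
is a convex combination. Convexity, \eqref{eq:han} and data processing give
\[
  h\bigl(\rho(I+\varepsilon\LL^V)\bigr)
  \le\varepsilon\mathbf c(n-1)h(\rho)+(1-\varepsilon\mathbf cn)h(\rho)
  =(1-\varepsilon\mathbf c)h(\rho).
\]
Apply this $m$ times with $\varepsilon=t/m$, and let $m\to\infty$.
\end{proof}

\subsection{The doubling inequality}

\begin{proof}[Proof of Proposition~\ref{prop:influence}]
For a non-negative $V\times V$ matrix $F$ put $\norm F=\max_x\sum_yF(x,y)$ and
$\norm F_w=\max_x\sum_yw(x,y)F(x,y)$, so that $M(t)=\norm{K_t}_w$. Since
$1\le w(x,y)\le w(x,z)+w(z,y)$,
\begin{equation}\label{eq:leibniz}
  \norm{FG}_w\le\norm F_w\norm G+\norm F\norm G_w\le2\norm F_w\norm G_w.
\end{equation}

We begin with the usual exponential bound. Suppose two coupled chains are in
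states $\xi,\xi'$ with $\xi_x=\xi'_x$. A disagreement at $x$ then appears at
rate
\[
  \sum_j\abs{c^V_x(\xi,j)-c^V_x(\xi',j)}\le\sum_{z:\,\xi_z\ne\xi'_z}J(z-x).
\]
Taking expectations and integrating in time gives
\[
  K_t(x,y)\le\one\{x=y\}+\int_0^t\sum_{z\in V}J(z-x)K_s(z,y)\,ds.
\]
By \eqref{eq:leibniz}, $M(t)\le1+a\int_0^tM(s)\,ds$, where
$a=2\sum_z(1+\abs z)J(z)$ is finite by (R4). Gronwall's lemma yields
$M(t)\le e^{at}$.

Now we improve this bound. Since $K_t(x,y)\le1$, \eqref{eq:ball} gives
$\norm{K_t}\le(2r)^d+M(t)/r$. The choice $r=M(t)^{1/(d+1)}$ shows that
\[
  \norm{K_t}\le2^{d+1}M(t)^{d/(d+1)}.
\]
Conditioning on the Poisson points up to time $t$ and applying \eqref{eq:path}
to the interval $(t,2t]$ gives $K_{2t}(x,y)\le\sum_zK_t(x,z)K_t(z,y)$. Hence,
by \eqref{eq:leibniz},
\begin{equation}\label{eq:doubling}
  M(2t)\le2\norm{K_t}M(t)\le2^{d+2}M(t)^\theta,
  \qquad\theta:=1+\frac d{d+1}<2.
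\end{equation}
Define $\kappa>1$ by $\kappa^{\theta-1}=2^{d+2}$, so that \eqref{eq:doubling}
reads $\kappa M(2t)\le(\kappa M(t))^\theta$. Write $t\ge1$ as $t=2^ks$ with
$k\ge0$ an integer and $s\in[1,2)$. Then
\[
  M(t)\le(\kappa M(s))^{\theta^k}\le(\kappa e^{2a})^{\theta^k}\le\exp(At^\beta),
\]
where $A=2a+\log\kappa$ and $\beta=\log_2\theta<1$.
\end{proof}

\subsection{Resampling outside a ball}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat $t\ge1$. Fix a finite $V\supset\Delta$, a configuration
$\eta\in\Omega_V$ and $r>0$, and put
\[
  \Lambda=\bigcup_{x\in\Delta}B_r(x),
  \qquad\rho=\mu_V(\,\cdot\mid\text{the configuration equals $\eta$ on $\Lambda$}).
\]
Applying \eqref{eq:path} and \eqref{eq:ball} at each $x\in\Delta$, with $\zeta$
drawn from $\rho$, we get
\[
  \abs{P^V_tf(\eta)-\rho(P^V_tf)}\le\abs\Delta\,M(t)/r.
\]
Moreover, $h(\rho|\mu_V)=-\log\mu_\Lambda(\eta_\Lambda)
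\le\abs\Delta(2r)^d\log(1/p)$. Pinsker's inequality and
Proposition~\ref{prop:entropy} therefore give
\[
  \abs{\rho(P^V_tf)-\mu(f)}
  \le\bigl(2^{d-1}\abs\Delta\log(1/p)\,r^de^{-\mathbf ct}\bigr)^{1/2}.
\]
Choose $r=e^{\mathbf ct/(d+2)}$, so that $r^de^{-\mathbf ct}=r^{-2}$. Adding
the two bounds and using Proposition~\ref{prop:influence}, we obtain
\[
  \abs{P^V_tf(\eta)-\mu(f)}
  \le\abs\Delta\Bigl(e^{At^\beta}+\sqrt{2^{d-1}\log(1/p)}\Bigr)
  e^{-\mathbf ct/(d+2)}
  \le C\abs\Delta\,e^{-\mathbf ct/(d+3)},
\]
because $\beta<1$. The constant $C$ depends only on $d$, $\mathbf b$,
$\mathbf c$ and $J$. Let $V\uparrow\Z^d$ and apply Lemma~\ref{lem:finite}.
\end{proof}

\end{document}
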